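\documentclass{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Theory of the diffusion laws of fluorescence correlation spectroscopy for periodic and random meshgrids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In fluorescence correlation spectroscopy at variable observation area, the intercept of the decorrelation time against the squared beam waist is read as a signature of sub-wavelength membrane structure. It is known analytically for a perfect square meshgrid of almost impermeable barriers. We calculate it for any periodic, macroscopically isotropic arrangement of barriers and domains, at any permeability, for Gaussian and circular observation profiles. Contrary to the usual rule, a meshgrid can have a positive intercept. We then treat hopping on a square meshgrid with independent random permeabilities of arbitrary bounded contrast. Disorder adds a logarithm of the waist to the time at which the correlation reaches any level other than one half. At one half the logarithm cancels and a finite intercept survives. Random traps produce a logarithm at that level too, with a coefficient fixed by the variance of the equilibrium density.
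\end{abstract}

\maketitle

\section{Introduction}

Many of the structures that hinder diffusion in a cell membrane are too small to be imaged. Fluorescence Correlation Spectroscopy (FCS) probes them through the time $t_{1/2}$ at which the intensity autocorrelation has fallen by half, measured for several beam waists $w$. Wawrezinieck \emph{et al.}~\cite{Wawre05} found in simulations that this ``diffusion law'' is affine in $w^2$ at large $w$. Its intercept $t_0$ was negative for a meshgrid of barriers and positive for isolated trapping domains. The sign of $t_0$ has since become a standard diagnostic~\cite{Wenger07,Ng15}.

The analytical basis of the method is due to Destainville~\cite{Dest08}. For a perfect square meshgrid of mesh size $a$, he obtained
\begin{equation}
\label{old}
t_{1/2}\simeq\frac{1}{4D}\left(w^2-\frac{a^2}{12}\right),
\end{equation}
in the limit where the long-term diffusion coefficient $D$ is negligible compared with the microscopic one, $D_\mu$. His calculation factorizes the problem into two one-dimensional ones. He left open finite ratios $D/D_\mu$, circular observation profiles, isolated domains and irregular meshgrids. Later work has supplied a general Fourier formulation~\cite{Hofling11,Hofling13} and further simulations~\cite{Favard11}, but we know of no derivation of the intercept in these cases.

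We obtain two extensions of Eq.~(\ref{old}). The first concerns \emph{any periodic membrane} with isotropic $D$. We prove that
\begin{equation}
\label{main1}
t_{1/2}=\frac{w^2}{4D}+t_0+O(w^{-2}),\qquad t_0=\frac{\bar B-D\bar A}{D^2},
\end{equation}
where the non-negative constants $\bar A$ and $\bar B$ are given by two static problems on the unit cell. For the square meshgrid, the result is that $a$ must be replaced by $(1-D/D_\mu)\,a$ in Eq.~(\ref{old}), whatever the permeability. We also give a geometric condition that guarantees $t_0\le0$, and a meshgrid without any trap for which $t_0>0$.

The second concerns a square meshgrid, in the limit $D\ll D_\mu$, whose barriers have \emph{independent random permeabilities}. The disorder need not be weak. Both $\bar A$ and $\bar B$ now diverge logarithmically with the scale of observation, so that even the existence of an intercept is in doubt. We prove that the divergences cancel:
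\begin{equation}
\label{main2}
t_{1/2}=\frac{1}{4D}\left(w^2-\sigma a^2\right)+o(1),
\end{equation}
with a finite constant $\sigma$. The cancellation occurs at the level $1/2$ and at no other. If the boxes of the meshgrid also have independent random equilibrium densities $\rho$, of mean 1, then
\begin{equation}
\label{main3}
t_{1/2}=\frac{w^2}{4D}+\frac{a^2\Var\rho}{2\pi D}\,\ln\frac wa+O(1).
\end{equation}

Several ingredients come from transport theory. In periodic media, $\bar A$ determines the offset of the mean square displacement, calculated by Dean, Oshanin and Gu\'erin~\cite{Dean14}. The constant $\bar B$ is a Burnett coefficient, whose sign was found by Conca, Orive and Vanninathan~\cite{Conca06}. We need both in the presence of barriers. In random media, their divergences are the long-time tails predicted by mode-coupling theory~\cite{Ernst84}. To control them we need an expansion of the disorder-averaged resolvent, of the type initiated by Bourgain at small contrast~\cite{Bourgain18,Small} and studied by Duerinckx at arbitrary contrast~\cite{Duer}. These works do not cover the combination of order and contrast required here, so we prove the estimates that we use.

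Section~\ref{back} relates the intercept to the behavior of the scattering function at small wave vectors. Section~\ref{mainSec} derives Eqs.~(\ref{main1})--(\ref{main3}), and Section~\ref{disc} discusses their use. The estimates for random meshgrids are proved in the appendices.

\section{Background, definitions and free diffusion}
\label{back}

\subsection{Correlation function and observation profiles}

Independent particles at equilibrium are observed through a profile $I(\br)$. We average the covariance of the signal over the position of the profile, and over the disorder if there is any. We then normalize it to 1 at $t=0$. The result is~\cite{Hofling11}
\begin{equation}
\label{CF}
\bar C(t)=\int\dd^2q\;\cP(q)\,F(\bq,t),\qquad \cP=\frac{|\hat I|^2}{\int|\hat I|^2\,\dd^2q},
\end{equation}
where the scattering function $F(\bq,t)$ is the equilibrium mean of $e^{i\bq\cdot(\br(t)-\br(0))}$. By detailed balance $F$ is a mixture of decaying exponentials, so $\bar C$ decreases. For $0<\theta<1$ we define $t_\theta$ by $\bar C(t_\theta)=\theta$.

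For free diffusion, $\bar C(t)=\Gamma(Dt)$ with $\Gamma(s)=\int\cP\,e^{-sq^2}\dd^2q$. The Gaussian profile $I\propto e^{-2r^2/w^2}$ gives
\begin{equation}
\cP=\frac{w^2}{4\pi}e^{-w^2q^2/4},\qquad \Gamma(s)=\frac1{1+4s/w^2}.
\end{equation}
A uniform disc of radius $R$ gives, in terms of Bessel functions~\cite{Soumpasis83},
\begin{equation}
\cP=\frac{J_1(qR)^2}{\pi q^2},\qquad \Gamma(s)=1-e^{-y}\left[I_0(y)+I_1(y)\right],\qquad y=\frac{R^2}{2s}.
\end{equation}

\subsection{From the scattering function to the intercept}

We shall meet expansions of the form
\begin{equation}
\label{Fexp}
F(\bq,t)=e^{-Dq^2t}\left[1-A(\bn)\,q^2+B(\bn)\,q^4t\right]+\mbox{remainder},
\end{equation}
where $\bn=\bq/q$. Let $\bar A$ and $\bar B$ be the averages over $\bn$. Up to the remainder, Eq.~(\ref{CF}) becomes
\begin{equation}
\label{Cexp}
\bar C(t)=\Gamma(s)+\bar A\,\Gamma'(s)+\frac{\bar B}{D}\,s\,\Gamma''(s),\qquad s=Dt.
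\end{equation}
We define $s_\theta$ by $\Gamma(s_\theta)=\theta$ and expand around it. Since the $n$-th derivative of $\Gamma$ is of order $w^{-2n}$ there,
\begin{equation}
\label{shift}
Dt_\theta=s_\theta-\bar A+\beta\,\frac{\bar B}{D}+O\!\left(\frac{\bar A^2+\bar B^2/D^2}{w^2}\right),
\qquad \beta=-\frac{s_\theta\,\Gamma''(s_\theta)}{\Gamma'(s_\theta)}.
\end{equation}
A remainder $O(w^{-n})$ in $\bar C$ adds an error $O(w^{2-n})$ to $t_\theta$. For the Gaussian profile,
\begin{equation}
\label{betaG}
s_\theta=\frac{1-\theta}{4\theta}\,w^2,\qquad\beta=2(1-\theta),
\end{equation}
so that $\beta=1$ exactly at $\theta=1/2$. For the disc, $R$ replaces $w$ and $\Gamma'(s)=-e^{-y}I_1(y)/s$, whence $\beta=y\,[I_0(y)/I_1(y)-1]$. At $\theta=1/2$ this gives $y\simeq2.24$ and $\beta\simeq0.81$.

\section{Diffusion on a meshgrid}
\label{mainSec}

\subsection{Model and box limit}

We start with a periodic membrane. Piecewise smooth barriers, if there are any, cut it into Lipschitz regions called boxes. The equilibrium density $\rho(\br)$ has mean 1, and the local diffusion coefficient is $D_\mu(\br)$. The current through a barrier is its permeability $\kappa$ times the drop of the ratio of the concentration to $\rho$. The functions $\rho$, $D_\mu$ and $\kappa$ lie between positive constants.

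We write $\langle\cdot\rangle$ for the average over a unit cell, and $\langle\cdot\rangle_b$ for the integral along its barriers divided by its area. The jump of $h$ across a barrier is $[h]$, and the mean of its two boundary values is $\{h\}$. The diffusion operator is self-adjoint for the weight $\rho$, with quadratic form
\begin{equation}
\cE(h,h)=\langle\rho D_\mu|\nabla h|^2\rangle+\langle\kappa\,|[h]|^2\rangle_b .
\end{equation}
We assume that $D$ is isotropic, which holds under three-, four- or six-fold symmetry. The box approximation of Ref.~\cite{Dest08} is the limit $D_\mu\to\infty$, in which $\cE$ is restricted to functions that are constant on each box. The next calculation also applies in this \emph{box limit}.

\subsection{Calculation of the intercept for a periodic membrane}

Fix a direction $\bn$. The first cell problem defines the steady profile $u=\bn\cdot\br+\chi$, with $\chi$ periodic:
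\begin{equation}
\label{cell1}
\cE(h,u)=0\quad\mbox{for all periodic }h,\qquad\langle\rho\chi\rangle=0.
\end{equation}
The dissipation of this profile, weighted by a function $h$, is
\begin{equation}
W(h)=\langle h\,\rho D_\mu|\nabla u|^2\rangle+\langle\{h\}\,\kappa[u]^2\rangle_b,\qquad W(1)=D.
\end{equation}
The second cell problem defines a periodic function $\psi$:
\begin{equation}
\label{cell2}
\cE(h,\psi)=D\langle\rho h\rangle-W(h)\quad\mbox{for all periodic }h,\qquad\langle\rho\psi\rangle=0.
\end{equation}
We claim that Eq.~(\ref{Fexp}) holds with
\begin{equation}
\label{AB}
A=\langle\rho\chi^2\rangle,\qquad B=\cE(\psi,\psi)+\frac1{12}\langle\kappa[u]^4\rangle_b .
\end{equation}

On Bloch functions of wave vector $\bq$, the diffusion operator has a discrete spectrum. Its lowest eigenvalue $\lambda(\bq)$ vanishes only on the reciprocal lattice. Near $\bq=0$ it is simple, analytic and separated from the others by a gap. Hence $F=Z(\bq)e^{-\lambda(\bq)t}$ there, up to a term exponentially small in $t$, where $Z$ is the squared overlap of $e^{i\bq\cdot\br}$ with the normalized eigenfunction. Both $\lambda$ and $Z$ are even in $\bq$, by complex conjugation.

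We write Bloch functions as $e^{iqu}g$, with $g$ periodic. This preserves finite energy and analyticity in $q$, because $\chi$ is bounded and $\nabla\chi\in L^p$ in each box for some $p>2$~\cite{Meyers}. The quadratic form becomes
\begin{equation}
\left\langle\rho D_\mu|\nabla g+iqg\nabla u|^2\right\rangle+
\left\langle\kappa\left|[g]\cos\frac{q[u]}2+2i\{g\}\sin\frac{q[u]}2\right|^2\right\rangle_b .
\end{equation}
Its matrix element between a real $h$ and the constant 1 is $iq\,\cE(h,u)+q^2W(h)+O(q^3)$. The first term vanishes by Eq.~(\ref{cell1}). The eigenvalue equation at order $q^2$ is then Eq.~(\ref{cell2}), so the eigenfunction is $g=1+q^2\psi+O(q^3)$. The Rayleigh quotient of $1+q^2\psi$ therefore gives
\begin{equation}
\lambda=Dq^2+q^4\left(\cE(\psi,\psi)+2W(\psi)-\frac1{12}\langle\kappa[u]^4\rangle_b\right)+O(q^6).
\end{equation}
Since $W(\psi)=-\cE(\psi,\psi)$, this is $Dq^2-Bq^4+O(q^6)$. Likewise,
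\begin{equation}
Z=\frac{|\langle\rho\,e^{iq\chi}g\rangle|^2}{\langle\rho|g|^2\rangle}=1-Aq^2+O(q^4).
\end{equation}

It remains to bound the remainder for $t$ of order $w^2$ or $R^2$. Near $\bq=0$ it is at most a constant times $(q^4+q^6t+q^8t^2)e^{-Dq^2t/2}$, and contributes $O(t^{-2})$ to $\bar C$. For the Gaussian profile, the other wave vectors have an exponentially small weight. Equation~(\ref{shift}) then proves Eq.~(\ref{main1}). For the disc we use $F\le e^{-\lambda(\bq)t}$ and $\cP=O(R^{-1}q^{-3})$. The reciprocal cell around $\mathbf G\ne0$ contributes $O(R^{-3}G^{-3})$, which is summable. Thus Eqs.~(\ref{shift}) and (\ref{AB}) also hold for the disc, with an error $O(1/R)$.

\subsection{Square meshgrid at arbitrary permeability}

Take $\rho=1$ and constant $D_\mu$ and $\kappa$. Resistances add in series, so $1/D=1/D_\mu+1/(\kappa a)$. Set $\xi=1-D/D_\mu=D/(\kappa a)$, and measure $\br=(x_1,x_2)$ from the center of each box. Substitution shows that the cell problems are solved by
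\begin{equation}
\chi=-\xi\,\bn\cdot\br,\qquad \psi=-\frac{\xi D}{2D_\mu}\left(n_1^2x_1^2+n_2^2x_2^2\right)+\mbox{const}.
\end{equation}
Hence $A=\xi^2a^2/12$. The two terms of $B$ are $\xi^2(1-\xi)$ and $\xi^3$, each multiplied by $Da^2(n_1^4+n_2^4)/12$. The angular average of $n_1^4+n_2^4$ is $3/4$, so $\bar B=D\xi^2a^2/16$. For the Gaussian profile and the disc respectively,
\begin{eqnarray}
\label{square}
t_{1/2}&=&\frac1{4D}\left[w^2-\left(1-\frac D{D_\mu}\right)^2\frac{a^2}{12}\right]+O(w^{-2}),\\
t_{1/2}&\simeq&\frac{0.224}{D}\left[R^2-0.145\left(1-\frac D{D_\mu}\right)^2a^2\right].
\end{eqnarray}
Equation~(\ref{old}) is the limit $D/D_\mu\to0$ of the first line.

\subsection{Other geometries and sign of the intercept}
\label{sign}

\emph{Balanced meshgrids.} Keep $\rho=1$ and $D_\mu$ constant, and let the barriers be straight edges, each with its own constant $\kappa$. We call the meshgrid balanced if $\sum\boldsymbol\tau/\kappa=0$ at every vertex, where the $\boldsymbol\tau$ are the unit vectors along the outgoing edges. This is the condition of mechanical equilibrium for filaments with tensions $1/\kappa$. Examples are any periodic arrangement of uniform straight lines, and any meshgrid of equally permeable edges meeting at $120^\circ$.

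Consider a uniform current $\mathbf J$. It requires a gradient $\mathbf J/D_\mu$ in the boxes, and jumps equal to the normal component of $\mathbf J/\kappa$. Balance says that these jumps add up to zero around each vertex, so they define a function. With $\mathbf J=D\bn$, this function is $u$. Taking $\chi h$ as test function in Eq.~(\ref{cell1}) and comparing with Eq.~(\ref{cell2}), we get
\begin{equation}
\cE(h,\psi)=\langle D_\mu\,\chi\nabla u\cdot\nabla h\rangle+\langle\kappa\{\chi\}[u][h]\rangle_b .
\end{equation}
Taking $\chi^3/3$ instead, whose jump is $[u](\{\chi\}^2+[u]^2/12)$, we get
\begin{equation}
DA=\langle D_\mu\chi^2|\nabla u|^2\rangle+\langle\kappa\{\chi\}^2[u]^2\rangle_b+\frac1{12}\langle\kappa[u]^4\rangle_b .
\end{equation}
These two identities, with $h=\psi$ in the first, give
\begin{equation}
DA-B=\left\langle D_\mu|\chi\nabla u-\nabla\psi|^2\right\rangle+\left\langle\kappa\left(\{\chi\}[u]-[\psi]\right)^2\right\rangle_b\ge0 .
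\end{equation}
Therefore $t_0\le0$ for every balanced meshgrid.

\emph{Regular tilings.} Take triangles, squares or hexagons of edge length $\ell$, with uniform $\kappa$, in the box limit. Let $d$ be the distance between adjacent centers. In each box, $u$ equals the value of $\bn\cdot\br$ at the center. All boxes dissipate equally, so $\psi=0$. Then $\bar B=Dd^2/16$, while $\bar A$ is half the mean squared distance to the center, $d^2/16+\ell^2/48$. In all three cases,
\begin{equation}
\label{tiling}
t_0=-\frac{\ell^2}{48D}.
\end{equation}

\emph{A meshgrid with a positive intercept.} Take the square meshgrid in the box limit, with $\rho=1$. Give the vertical barriers of row $j$ the permeability $(D/a)(1+(-1)^j\gamma)$, and the horizontal barriers of column $i$ the permeability $(D/a)(1+(-1)^i\gamma)$, where $0<\gamma<1$. Then $u$, $A$ and $\langle\kappa[u]^4\rangle_b$ are the same as for $\gamma=0$. For $h=n_1^2(-1)^j+n_2^2(-1)^i$, Eq.~(\ref{cell2}) gives $\cE(h,\psi)=-D\gamma(n_1^4+n_2^4)$, while $\cE(h,h)=4D(n_1^4+n_2^4)/a^2$. The Cauchy--Schwarz inequality yields $\cE(\psi,\psi)\ge D\gamma^2a^2(n_1^4+n_2^4)/4$, and so
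\begin{equation}
t_0\ge\frac{(9\gamma^2-1)\,a^2}{48D}.
\end{equation}
The intercept is positive whenever the two permeabilities differ by more than a factor 2.

\emph{Isolated domains.} Equation~(\ref{AB}) covers domains of any shape and strength. It is explicit when there is no barrier and the domains slow particles down by transient binding, so that $\rho D_\mu=D$ is uniform. Then $\chi=0$ and $-\nabla^2\psi=\rho-1$. In terms of the Fourier coefficients of $\rho$,
\begin{equation}
\label{domains}
t_0=\frac1D\sum_{\mathbf G\ne0}\frac{|\rho_{\mathbf G}|^2}{G^2}>0 .
\end{equation}

\subsection{Calculation of the long-term correlation function for a random meshgrid}
\label{random}

We now take the square meshgrid in the box limit, with $a=1$, and a Gaussian profile. Boxes are the sites $x\in\mathbb Z^2$, and barriers are the bonds $b=(x,j)$ joining $x$ to $x+e_j$. The permeabilities $\kappa_b$ are independent and identically distributed in $[\kappa_-,1]$. The upper bound fixes the time unit, and $\kappa_->0$ is arbitrary. The densities $\rho_x$ are identically distributed between two positive constants, with mean 1, and are independent of each other and of $\kappa$. A particle in box $x$ crosses an adjacent barrier at rate $\kappa_b/\rho_x$. Since positions inside a box decorrelate at once,
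\begin{equation}
\label{formf}
F(\bq,t)=F_0(\bq,t)\prod_{j=1,2}\frac{\sin^2(q_j/2)}{(q_j/2)^2}\qquad(t>0),
\end{equation}
where $F_0$ is the disorder-averaged scattering function of the lattice walk.

Suppose first that $\rho=1$. We write the Laplace transform of $F_0$ as
\begin{equation}
\cG(\bq,z)=\frac1{z+m(\bq,z)},\qquad m=\left[D+zA(z)\right]|\eps|^2+N(\bq,z),\qquad\eps_j=e^{iq_j}-1 .
\end{equation}
The appendices define $A(z)$ and prove two sets of estimates, for $q\le1$ and Laplace variables of modulus at most 1 and argument in $(-3\pi/4,3\pi/4)$. First, $A(z)=O(\ln(2/|z|))$, and $A_w\equiv A(w^{-2})$ satisfies
\begin{equation}
\label{E1}
A(\zeta/w^2)-A_w=O(1+|\ln\zeta|),\qquad\lim_{w\to\infty}\left[A(\zeta/w^2)-A_w\right]=-c\ln\zeta .
\end{equation}
The constant $c$, given in Eq.~(\ref{cdef}), is positive unless $\kappa$ is non-random. In particular $A_w=c\ln w^2+o(\ln w)$. Second, $N$ contains no logarithm:
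\begin{equation}
\label{E2}
N(\bq,z)=O\!\left(q^4+q^6/|z|\right),\qquad\lim_{w\to\infty}w^4N(\bk/w,\zeta/w^2)=N_4(\bk),
\end{equation}
where $N_4$ is a homogeneous quartic polynomial independent of $\zeta$.

Set $\bq=\bk/w$ and $z=\zeta/w^2$, and keep $t/w^2$ in a compact subset of $(0,\infty)$. We invert the Laplace transform along the rays $\arg\zeta=\pm2\pi/3$, $|\zeta|\ge1$, joined by the unit arc through $\zeta=1$. On this contour $\cG=O(1/|z|)$, by self-adjointness. The factors $\cP$ and $e^{zt}$ then let us discard $k>w^{\alpha'}$ and $|\zeta|>w^{\alpha'}$, for any small $\alpha'>0$, with an error smaller than any power of $1/w$. We write $O^*(X)$ for a quantity bounded by $X$ times a fixed polynomial in $k$ and $|\zeta|$. By Eqs.~(\ref{E1}) and (\ref{E2}),
\begin{equation}
m=Dq^2+A_wzq^2+w^{-4}r_w,
\end{equation}
where $r_w=O^*(1)$ and
\begin{equation}
\label{rlim}
\lim_{w\to\infty}r_w=-\frac D{12}(k_1^4+k_2^4)+N_4(\bk)-c\,k^2\zeta\ln\zeta .
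\end{equation}
Expanding $\cG$ to first order around $1/(z+Dq^2)$ and inverting, we obtain
\begin{equation}
\label{F0}
F_0=e^{-Dq^2t}\left[1-A_wq^2+DA_wq^4t\right]
-\frac1{w^2}\int\frac{\dd\zeta}{2\pi i}\,\frac{e^{\zeta t/w^2}\,r_w}{(\zeta+Dk^2)^2}
+O^*\!\left(\frac{\ln^2w}{w^4}\right).
\end{equation}
The divergent part has the form (\ref{Fexp}) with $B=DA$. By Eq.~(\ref{shift}) it shifts $Dt_\theta$ by $(\beta-1)A_w$, which vanishes at $\theta=1/2$. By dominated convergence, the other corrections to $\bar C$, multiplied by $w^2$, converge uniformly in $t/w^2$. This proves Eq.~(\ref{main2}).

To find $\sigma$, we collect the finite terms. The product in Eq.~(\ref{formf}) contributes $\bar A=1/12$. The quartic terms of Eq.~(\ref{rlim}) contribute $\bar B=D/16-\bar N_4$, where $\bar N_4$ is the average of $N_4$ over unit vectors. The last term of Eq.~(\ref{rlim}) adds $c\ln(zw^2)\tilde f(z)$ to the Laplace transform of $\bar C$, where $\tilde f$ is the transform of
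\begin{equation}
f(t)=-\Gamma'(s)-s\Gamma''(s)=\frac4{w^2}\,\frac{1-T}{(1+T)^3},\qquad T=\frac{4Dt}{w^2}.
\end{equation}
We use $-\ln z=\int_0^\infty[(z+\lambda)^{-1}-(1+\lambda)^{-1}]\,\dd\lambda$. At $T=1$, where $f$ vanishes, the contribution to $\bar C$ is
\begin{equation}
-c\int_0^t\frac{f(t')}{t-t'}\,\dd t'=-\frac{4c}{w^2}\int_0^1\frac{\dd T}{(1+T)^3}=-\frac{3c}{2w^2}.
\end{equation}
Since $\Gamma'(s_{1/2})=-1/w^2$, we arrive at
\begin{equation}
\label{sigma}
\sigma=\frac1{12}+6c+\frac{4\bar N_4}{D}.
\end{equation}
When the contrast $\delta=1-\kappa_-$ is small, the appendices give $N_4=O(\delta^3)$ and $c=\Var\kappa/(8\pi D^2)+o(\delta^2)$. Therefore
\begin{equation}
\label{weak}
\sigma=\frac1{12}+\frac3{4\pi}\,\frac{\Var\kappa}{(\E\kappa)^2}+o(\delta^2),
\end{equation}
where $\E$ is the disorder average.

Finally, let $\rho$ be random. Appendix~\ref{traps} shows that the Laplace transform of $F_0$ becomes
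\begin{equation}
\label{E3}
\cG(\bq,z)+\Var\rho\;\frac{\ln w^2}{4\pi D}\left(\frac{Dq^2}{z+Dq^2}\right)^2+O^*(1).
\end{equation}
The last term changes $\bar C$ by $O(w^{-2})$. The second adds $D\Var\rho\,\ln(w^2)/(4\pi)$ to $B$ and nothing to $A$, so it is not compensated. Equation~(\ref{shift}) now proves Eq.~(\ref{main3}). At a general level it gives, with $a$ restored,
\begin{equation}
\label{level}
Dt_\theta=\frac{1-\theta}{4\theta}\,w^2+a^2\left[2(1-2\theta)\,c+\frac{1-\theta}{\pi}\Var\rho\right]\ln\frac wa+o(\ln w).
\end{equation}

\section{Discussion}
\label{disc}

The intercept is the difference of two non-negative terms. The term $\bar A$ comes from fast local displacements, and $\bar B$ from the non-Gaussian spread of the long ones. A negative intercept shows that the first dominates. Section~\ref{sign} proves the usual sign rule for balanced meshgrids and for binding domains. It also shows that a positive intercept does not by itself establish the presence of traps.

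Three corrections matter when a mesh size is extracted with Eq.~(\ref{old}). At finite permeability the result is too small by the factor $1-D/D_\mu$. On a regular tiling the result is the edge length, so at equal box area and equal $D$ the intercept is six times larger for triangles than for hexagons. Weak randomness of the permeabilities increases the apparent mesh size, according to Eq.~(\ref{weak}).

For disordered membranes, the definition of the diffusion time also matters. The cancellation behind Eq.~(\ref{main2}) requires $\beta=1$. A time obtained by fitting the whole correlation function mixes several levels, and need not have a finite intercept. Conversely, Eq.~(\ref{level}) suggests a measurement. The logarithmic drift of $t_{1/2}-w^2/4D$ gives $a^2\Var\rho$, whatever the disorder of the barriers. The drift at a second level then gives $a^2c$.

All our laws are asymptotic at large $w$, and we have not determined where this regime begins. For periodic membranes, the geometry and the permeabilities are arbitrary. For random ones, our proof is limited to the box limit on a square lattice, with independent coefficients bounded away from zero. Random box shapes, impermeable barriers and long-range correlations are not covered.

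\appendix

\section{Notation and basic estimates (random case)}
\label{tools}

We take $\rho=1$ until Appendix~\ref{traps}. The sign $\lesssim$ hides constants independent of $\bq$, $z$ and $w$. A stationary random field is identified with its value at the origin. We write $(f,g)=\E\bar fg$, with norm $\|\cdot\|$, and $\|\cdot\|_p$ for the $L^p$ norm over the disorder. We set $Pf=f-\E f$. The shift by $e_j$ is $T_j$, and $\nabla_j=T_j-1$. The diffusion operator is $L=\nabla^*\kappa\nabla$. On fields $e^{i\bq\cdot x}f(x)$ with $f$ stationary, $\nabla_j$ acts as $\nabla^{\bq}_j=e^{iq_j}T_j-1$, and $L$ acts as $L_{\bq}=\nabla^{\bq*}\kappa\nabla^{\bq}$. Thus $\cG=(1,(z+L_{\bq})^{-1}1)$.

For $l=1,2$, the corrector $\varphi_l$, the local field $\Psi_l$ and the current $J_l$ are defined by
\begin{equation}
\label{corr}
\Psi_l=e_l+\nabla\varphi_l,\qquad J_l=\kappa\Psi_l,\qquad z\varphi_l+\nabla^*J_l=0 .
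\end{equation}
We use the semigroup estimate of Gloria, Neukamm and Otto~\cite{GNO}. For independent, identically distributed conductances in $[\kappa_-,1]$ on $\mathbb Z^2$, it states that
\begin{equation}
\label{gno}
\|e^{-tL}\nabla^*(\kappa e_l)\|_p\le\frac{C(p,\kappa_-)}{1+t}\qquad\mbox{for all }p<\infty .
\end{equation}
Write the spectral measure of $\nabla^*(\kappa e_l)$ as $\lambda\,\dd\nu(\lambda)$ on $\lambda>0$. The case $p=2$, $t=1/\lambda$ and a dyadic sum give $\nu((0,\lambda])\lesssim\lambda$. By the square symmetry and the spectral theorem,
\begin{equation}
\label{Adef}
\E J_l=\left[D+zA(z)\right]e_l,\qquad A(z)=\int\frac{\dd\nu(\lambda)}{z+\lambda},
\end{equation}
where $D=\E\kappa-\int\dd\nu$. The bounds on $A$ stated in Section~\ref{random} follow. For $|z'|$ comparable to $|z|$, the spectral theorem also gives
\begin{equation}
\label{diff}
\|\varphi^z\|^2\lesssim\ln\frac2{|z|},\qquad\|\varphi^z-\varphi^{z'}\|\lesssim1,\qquad\|\nabla(\varphi^z-\varphi^{z'})\|\lesssim|z|^{1/2}.
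\end{equation}
For real $z$ and $z'$, Eq.~(\ref{gno}) gives the middle bound in every $L^p$. Interpolating with the last bound and summing dyadically, we see that $\Psi_l$ is bounded and converges in every $L^p$ as $z\downarrow0$.

We also need a bound of Meyers type~\cite{Meyers}, valid for each realization. For real $z$, let $H=\nabla(z+L)^{-1}\nabla^*$, acting on functions of the bonds. Let $H_0$ be its value for $\kappa=1$. Then
\begin{equation}
\label{neumann}
H=\sum_{n\ge0}\left[H_0(1-\kappa)\right]^nH_0 .
\end{equation}
The convolution $H_0$ has norm at most 1 on $\ell^2$, and is a Calder\'on--Zygmund operator uniformly in $z$. It is therefore bounded on $\ell^p$ for $1<p<\infty$, and on $\ell^2$ with any Muckenhoupt weight~\cite{CF}. By interpolation, its norm is below $(1-\kappa_-)^{-1/2}$ if $p$ is close to 2, or if the weight is raised to a small power. The series then converges uniformly. Write $|x|_+=1+|x|$, and let $x,x'$ be the sites of the bonds $b,b'$. For a small $\alpha>0$ and either value of $j$, we get
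\begin{equation}
\label{weight}
\sum_{b'}|x-x'|_+^{6\alpha}H(b,b')^2\lesssim1,\qquad\|HK\|_{\alpha,j}\lesssim\|K\|_{\alpha,j},
\end{equation}
where $\|K\|_{\alpha,j}^2=\sum_b|x|_+^{2\alpha}|x_j|_+^{-4\alpha}K(b)^2$. The function $1/|x|_+$ has a finite norm $\|\cdot\|_{\alpha,j}$, although it is not in $\ell^2$.

\section{Expansion of $m$ in powers of $q$}
\label{gauge}

We prove Eq.~(\ref{E2}). A direct expansion in $\bq$ involves $\|\varphi\|$, which diverges. We change variables so that only a bounded part of $\varphi$ appears.

\subsection{Change of variables}

Every random variable has an orthogonal decomposition $f=\sum_Sf_S$ over finite sets of bonds~\cite{ES}. The term $f_S$ depends only on the $\kappa_b$ with $b\in S$, and has zero mean in each of them. We say that $S$ is \emph{split} in direction $j$ if it contains both a bond with $x_j<0$ and a bond with $x_j\ge0$. Let $\Pi_j$ be the projection on such sets, and define
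\begin{equation}
X_j(S)=\max\Big(0,\max_Sx_j\Big)+\min\Big(0,\min_Sx_j\Big),\qquad X_j(\emptyset)=0 .
\end{equation}
Let $U_{\bq}$ be the unitary operator that multiplies $f_S$ by $e^{i\bq\cdot X(S)}$. It fixes the constants. Multiplication by $\kappa_{(0,j)}$ can only add or remove a bond with $x=0$. This leaves $X$ unchanged, so it commutes with $U_{\bq}$. Shifting $S$ by $e_j$ increases $X_j$ by 0 if $S$ is empty, by 2 if $S$ is split in direction $j$, and by 1 otherwise. Hence
\begin{equation}
\label{nablaprime}
\nabla'_j\equiv U_{\bq}^{-1}\nabla^{\bq}_jU_{\bq}=\nabla_j+\eps_j\E+\bar\eps_jT_j\Pi_j ,
\end{equation}
and $\cG$ can be calculated with $\nabla'$ in place of $\nabla^{\bq}$.

\subsection{Bound on the split parts}

Let $z$ be real, and drop the index $l$. For a non-random summable $K$, set $Y[K]=\sum_bK(b)(\kappa_b-1)\Psi(b)$. We show that
\begin{equation}
\label{split}
\|\Pi_jY[K]\|\lesssim\delta^2\|K\|_{\alpha,j}.
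\end{equation}
Let $g=K-H(\kappa-1)K$, and let $\partial_b$ be the derivative with respect to $\kappa_b$. The resolvent identity gives
\begin{equation}
\label{derivs}
\partial_b\Psi=-H(\cdot,b)\Psi(b),\qquad\partial_bg=-H(\cdot,b)g(b),\qquad\partial_bH=-H(\cdot,b)H(b,\cdot).
\end{equation}
Therefore $\partial_bY=g(b)\Psi(b)$ and
\begin{equation}
\partial_b\partial_{b'}Y=-H(b,b')\left[g(b)\Psi(b')+g(b')\Psi(b)\right].
\end{equation}
All entries of $H$ are bounded by $1/\kappa_-$. By Eq.~(\ref{derivs}) and Gronwall's inequality, each of $|H(b,b')|$, $|g(b)|+|g(b')|$ and $|\Psi(b)|+|\Psi(b')|$ changes by a bounded factor when $\kappa_b$ and $\kappa_{b'}$ vary.

The sum of $\|Y_S\|^2$ over the sets containing two given bonds is one quarter of the mean square of the second difference of $Y$, when these bonds are resampled. Summing over ordered pairs on opposite sides of the line $x_j=-1/2$, we get
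\begin{equation}
\|\Pi_jY\|^2\lesssim\delta^4\,\E\sum_{b,b'}g(b)^2H(b,b')^2\left[\Psi(b)^2+\Psi(b')^2\right].
\end{equation}
Set $M=\sup_b|\Psi(b)|\,|x|_+^{-\alpha}$. For $p>2/\alpha$ we have $\E M^p\le\sum_b|x|_+^{-\alpha p}\,\E|\Psi(b)|^p\lesssim1$. The pairs in the sum satisfy $|x-x'|\ge|x_j|$, so the bracket is at most $2M^2|x|_+^{2\alpha}|x_j|_+^{-4\alpha}|x-x'|_+^{6\alpha}$. The two bounds (\ref{weight}) now give Eq.~(\ref{split}).

We apply this to the vector $y=(z+\nabla^*\nabla)^{-1}P(\kappa-1)\Psi$ and its curl $\omega=\nabla_2y_1-\nabla_1y_2$. With indices denoting components, Eq.~(\ref{corr}) gives
\begin{equation}
\label{hodge}
\varphi=-\nabla^*y,\qquad PJ=zy+(\nabla_2^*\omega,\,-\nabla_1^*\omega).
\end{equation}
The variables $\varphi$, $\omega$, $\sqrt z\,y$ and their shifts are of the form $PY[K]$. Their kernels are gradients of the Green function of $z+\nabla^*\nabla$, or $\sqrt z$ times this function. They are $O(1/|x|_+)$ uniformly in $z$. As $z\downarrow0$ they converge pointwise, the last one to zero, and hence also in the norm $\|\cdot\|_{\alpha,j}$. Moreover, $Y[K]$ converges for each finitely supported $K$, because $\Psi$ does. By Eq.~(\ref{split}) and density, in $L^2$,
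\begin{equation}
\label{conv}
\Pi_j\varphi\ \mbox{ and }\ \Pi_jT_j^*\omega\ \mbox{ are }O(\delta^2)\mbox{ and converge},\qquad\sqrt z\,\Pi_jT_j^*y\to0 .
\end{equation}
By Eq.~(\ref{diff}), $\Pi_j\varphi$ remains bounded for complex $z$.

\subsection{Expansion}

Set $\cQ(f,g)=(\nabla'f,\kappa\nabla'g)+z(Pf,Pg)$. For centered $f$,
\begin{equation}
|\cQ(f,f)|\gtrsim\|f\|_{\cQ}^2\equiv\|\nabla'f\|^2+|z|\,\|f\|^2 .
\end{equation}
Define $v$ by $(z+L_{\bq})^{-1}1=\cG\,U_{\bq}v$. Then $\E v=1$, $\cQ(f,v)=0$ for centered $f$, and $m=\cQ(1,v)$.

We compare $v$ with $v_0=1+\varphi_\eps$, where $\varphi_\eps=\sum_l\eps_l\varphi_l$, and similarly for $\Psi_\eps$ and $J_\eps$. By Eq.~(\ref{nablaprime}),
\begin{equation}
\nabla'v_0=\Psi_\eps+\eta,\qquad\eta_j=\bar\eps_jT_j\Pi_j\varphi_\eps,\qquad\|\eta\|\lesssim q^2 .
\end{equation}
For centered $f$, Eq.~(\ref{corr}) leaves
\begin{equation}
\label{res}
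\cQ(f,v_0)=(\nabla'f,\kappa\eta)+\sum_j\eps_j\left(f,\Pi_jT_j^*J_{\eps,j}\right).
\end{equation}
In the sum, replacing $z$ by $|z|$ costs $O(q^2|z|^{1/2}\|f\|)$, by Eq.~(\ref{diff}). We then insert Eq.~(\ref{hodge}). Since $\Pi_1$ commutes with $\nabla_2^*$, and $\Pi_2$ with $\nabla_1^*$, the derivative of $\omega$ moves onto $f$. By Eq.~(\ref{conv}), the sum is $O(q^2(\|\nabla f\|+|z|^{1/2}\|f\|))$. As $\|\nabla f\|\le\|\nabla'f\|+q\|f\|$, the choice $f=v_0-v$ gives
\begin{equation}
\label{verr}
\|v_0-v\|_{\cQ}\lesssim q^2\left(1+q|z|^{-1/2}\right).
\end{equation}

Let $\sharp$ mark quantities evaluated at $\bar z$. We have exactly $m=\cQ(v_0^\sharp,v_0)-\cQ(v_0^\sharp-v^\sharp,v_0-v)$, and Eqs.~(\ref{corr}) and (\ref{Adef}) give
\begin{equation}
\label{trial}
\cQ(v_0^\sharp,v_0)=\left[D+zA(z)\right]|\eps|^2+(\eta^\sharp,J_\eps)+(J_\eps^\sharp,\eta)+(\eta^\sharp,\kappa\eta).
\end{equation}
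The two middle terms cancel at order $q^3$, because $\eps=i\bq+O(q^2)$ and $\varphi_l^\sharp=\bar\varphi_l$. Together with Eq.~(\ref{verr}), this proves the bound in Eq.~(\ref{E2}).

For the limit, take $\bq=\bk/w$ and $z=\zeta/w^2$, first with $\zeta>0$. By Eq.~(\ref{conv}), $w^4$ times the sum of the last three terms of Eq.~(\ref{trial}) converges to a quartic form in $\bk$. The remaining term of $w^4N$ is minus
\begin{equation}
\label{max}
\max_{\E f=0}\left[2\,\mathrm{Re}\;w^2\cQ(f,v_0)-\cQ(f,f)\right].
\end{equation}
Equations~(\ref{hodge}), (\ref{conv}) and (\ref{res}) give $w^2\cQ(f,v_0)=(\nabla'f,\Xi_1)+(\nabla f,\Xi_2)+o(1)\|f\|_{\cQ}$. Here $\Xi_1$ and $\Xi_2$ are in $L^2$, independent of $w$ and $\zeta$, and quadratic in $\bk$.

The maximizers $f_w$ have bounded norm $\|\cdot\|_{\cQ}$, so $f_w/w$ and $\nabla f_w$ are bounded. Any weak limit of $f_w/w$ is centered and shift-invariant, hence zero. Thus $\nabla'f_w-\nabla f_w$ tends weakly to zero. By weak lower semicontinuity of the norm, the upper limit of (\ref{max}) is at most
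\begin{equation}
\sup_f\left[2\,\mathrm{Re}\,(\nabla f,\Xi_1+\Xi_2)-(\nabla f,\kappa\nabla f)\right].
\end{equation}
Testing (\ref{max}) with a fixed $f$ gives the reverse inequality for the lower limit. This supremum is a quartic form in $\bk$, independent of $\zeta$. Since $w^4N$ is analytic and locally bounded in $\zeta$, Vitali's theorem extends the limit to complex $\zeta$. Finally, $N_4=O(\delta^3)$ follows from Eq.~(\ref{conv}) and $\|PJ_l\|=O(\delta)$.

\section{Coefficient of the logarithm}
\label{tail}

We prove the limit in Eq.~(\ref{E1}), with the martingale decomposition used for effective conductances in Ref.~\cite{BSW}. Order the bonds lexicographically, and let $\E_b$ be the expectation conditioned on the bonds up to and including $b$. Let $f^b$ be the value of $f$ when $\kappa_b$ is replaced by an independent copy $\kappa_b'$. For a centered stationary field, orthogonality of martingale increments and Parseval's identity give
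\begin{equation}
\label{pars}
\|f\|^2=\int_{[-\pi,\pi]^2}\frac{\dd^2q}{(2\pi)^2}\sum_b\|\hat f_b(\bq)\|^2,\qquad
\hat f_b(\bq)=\sum_xe^{i\bq\cdot x}\,\E_b\!\left[f(x)-f^b(x)\right].
\end{equation}
In this appendix, $b$ runs over the two bonds $(0,j)$. The same formula with a factor $|\eps|^2$ gives $\|\nabla f\|^2$. For $f=\varphi_1$ and real $z$, the resolvent identity yields
\begin{equation}
\hat f_b(\bq)=-\E_b\!\left[(\kappa_b-\kappa_b')\,\Psi_1^b(b)\,\nabla V(b)\right],\qquad V=(z+L)^{-1}e^{i\bq\cdot x}.
\end{equation}

Take $\bq=\bk/w$ and $z=\zeta/w^2$. We have $\nabla V=\cG\,U_{\bq}\nabla'v$, and $U_{\bq}\to1$ strongly. By Eq.~(\ref{verr}) and the bounds on $A$ and $N$, $\nabla V/w$ converges in $L^2$ to $i\sum_lk_l\Psi_l/(\zeta+Dk^2)$, where $\Psi_l$ is now taken at $z=0$.

Moreover, $\nabla V=\sum_n[H_0(1-\kappa)]^n\nabla V_0$, where $V_0$ corresponds to $\kappa=1$ and $|\nabla V_0|\le z^{-1/2}$. The $\ell^p$ bound on $H_0$ carries over to fields that are stationary up to a phase, by averaging over large squares. Hence $\|\nabla V\|_p\lesssim z^{-1/2}$ for some $p>2$. By H\"older's inequality, $\hat f_b/w$ is bounded uniformly in $\bk$, and converges in $L^2$:
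\begin{equation}
\frac{\hat f_b(\bk/w)}{w}\to-\frac{i\sum_lk_l\Lambda_{lb}}{\zeta+Dk^2},\qquad
\Lambda_{lb}=\E_b\!\left[(\kappa_b-\kappa_b')\,\Psi_1^b(b)\,\Psi_l(b)\right].
\end{equation}

Now apply Eq.~(\ref{pars}) to the difference of the correctors at $1/w^2$ and $\zeta/w^2$. By the gradient bound in Eq.~(\ref{diff}), the region $k>k_0$ contributes $O(k_0^{-2})$, so we may pass to the limit. We evaluate the left-hand side by the spectral theorem, with $\nu_w(\cdot)=w^2\nu(\cdot/w^2)$. For all positive $\zeta\ne1$, this gives
\begin{equation}
\label{cdef}
\int\frac{\lambda\,\dd\nu_w(\lambda)}{(1+\lambda)^2(\zeta+\lambda)^2}\to\int_0^\infty\frac{c\,\lambda\,\dd\lambda}{(1+\lambda)^2(\zeta+\lambda)^2},
\qquad c=\frac1{8\pi D^2}\sum_{l,b}\|\Lambda_{lb}\|^2 .
\end{equation}
Since $\nu_w((0,\lambda])\lesssim\lambda$, the measures $\nu_w$ have limit points. By uniqueness of the Stieltjes transform, each of them equals $c\,\dd\lambda$. Hence, for complex $\zeta$ as well,
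\begin{equation}
A(\zeta/w^2)-A_w=\int\left(\frac1{\zeta+\lambda}-\frac1{1+\lambda}\right)\dd\nu_w(\lambda)\to-c\ln\zeta .
\end{equation}

For $b=(0,1)$, exchanging $\kappa_b$ and $\kappa_b'$ gives
\begin{equation}
\E[\kappa_b\Lambda_{1b}]=\frac12\,\E\!\left[(\kappa_b-\kappa_b')^2\,\Psi_1^b(b)\,\Psi_1(b)\right].
\end{equation}
By Eq.~(\ref{derivs}), changing $\kappa_b$ multiplies $\Psi_1(b)$ by a factor lying between two positive constants. As $\E\Psi_1(b)=1$, we conclude that $c>0$ whenever $\kappa$ is random. When $\delta\to0$, $\Psi_l\to e_l$ in $L^2$, and hence in $L^4$ by the uniform moment bounds. This gives $c=\Var\kappa/(8\pi D^2)+o(\delta^2)$.

\section{Correction due to random traps}
\label{traps}

We prove Eq.~(\ref{E3}). Let $p_t$ and $G_z$ be the kernels of $e^{-tL}$ and $(z+L)^{-1}$. For each realization, Nash's bound~\cite{CKS} states that $p_t(0,0)\lesssim1/(1+t)$. With the spectral theorem, it gives
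\begin{equation}
\label{nash}
|G_z(0,0)|\lesssim\ln\frac2{|z|},\qquad\sum_x|G_z(x,0)|^2\lesssim\frac1{|z|},\qquad G_z(0,0)-G_{|z|}(0,0)=O(1).
\end{equation}
For $\rho=1$, stationarity and the same bound give
\begin{equation}
\int_{[-\pi,\pi]^2}\frac{\dd^2q}{(2\pi)^2}\,|\eps|^2F_0(\bq,t)=\E\sum_b|\nabla p_{t/2}(b,0)|^2\lesssim t^{-2}.
\end{equation}
Now $\E p_t(0,0)$ is the same integral without $|\eps|^2$. Put $w=\sqrt t$. Since $F_0\ge0$, the region $q>w^{\alpha'-1}$ contributes $O(t^{-1-\alpha'})$. Equation~(\ref{F0}) applies to the rest. For small $\alpha'$ we get $\E p_t(0,0)=1/(4\pi Dt)+O(t^{-1-\alpha'})$, and therefore
\begin{equation}
\label{G00}
\E G_z(0,0)=\frac{\ln(1/|z|)}{4\pi D}+O(1).
\end{equation}

Let $\rho$ now be random. Set $r=\rho-1$, $\cR=(z+L_{\bq})^{-1}$, $\cR_\rho=(z\rho+L_{\bq})^{-1}$ and $g=1-z\cR1$. The Laplace transform of $F_0$ is $(\rho,\cR_\rho\rho)$. One checks that $\cR_\rho\rho=\cR1+\cR_\rho rg$. Since $r$ is centered and independent of $\kappa$, two uses of this identity give
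\begin{equation}
(\rho,\cR_\rho\rho)=\cG+(rg^\sharp,\cR_\rho\,rg).
\end{equation}
We insert $\cR_\rho=\cR-z\cR r\cR+z^2\cR r\cR_\rho r\cR$. The independence of the $\rho_x$ and Eq.~(\ref{nash}) give $\|\cR rg\|^2\lesssim\|g\|^2/|z|$. Also $\|g\|\lesssim1$ and $\|\cR_\rho\|\lesssim1/|z|$. The last two terms therefore contribute $O(1)$. The first contributes $\Var\rho\;\E[G_z(0,0)\,\overline{g^\sharp}\,g]$.

Finally, $g=1-z\cG\,U_{\bq}v$. By Eqs.~(\ref{diff}) and (\ref{verr}), in $L^2$,
\begin{equation}
g=\frac{Dq^2}{z+Dq^2}+O^*\!\left(\frac{\sqrt{\ln w}}{w}\right).
\end{equation}
Together with Eqs.~(\ref{nash}) and (\ref{G00}), this proves Eq.~(\ref{E3}).

\end{document}
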